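# Strictification of additive track theories in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baues and Pirashvili found the obstruction to strictifying an additive track theory. We extend their theorem to all dimensions, prove that each higher obstruction is needed, and determine exactly which homotopy categories force strictifiability. The main new tool is a converse to Deligne's conjecture: every connective $E_2$-ring is the topological Hochschild cohomology of a ring spectrum. It also yields DG algebras over $\mathbb F_p$ that are topologically equivalent but not quasi-isomorphic, answering a question of Dugger and Shipley. Finally, for $\mathbb F_p$-algebras we compute the comparison between Shukla and Mac Lane cohomology in every degree.

## 1. Introduction

An *additive $n$-track theory* is a small additive ∞-category $\mathcal C$ whose mapping spaces are $n$-truncated. It is *strictifiable* if it is equivalent to the ∞-category underlying a DG category over $\mathbb Z$ with strict finite direct sums and Hom complexes in degrees $0,\dots,n$.

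For $n=1$ these are the additive track theories of [BP], and strictifiable means equivalent to a very strong one (see [BP, §8.2] and [BF, §4]). We write $h\mathcal C$ for the homotopy category. We write $\mathfrak z(\mathcal C)$ for the *centre*, or topological Hochschild cohomology, which is an $E_2$-ring.

### Previously known results

The main theorem of Baues and Pirashvili [BP, Theorem 8.1.1] treats $n=1$. Put $D=\pi_1\mathrm{Map}_{\mathcal C}$. They construct a class in $H^0(h\mathcal C,{}_2D)$ that vanishes if and only if $\mathcal C$ is strictifiable. They show that it vanishes when $h\mathcal C$ is linear over $\mathbb Z[1/2]$ or over $\mathbb F_2$.

For an $\mathbb F_p$-algebra $A$ and a bimodule $M$, they also compare Shukla and Mac Lane cohomology in degree three:
$$\mathrm{Sh}^3(A/\mathbb Z,M)\cong \mathrm{HML}^3(A,M),\qquad \mathrm{Sh}^3(A/(\mathbb Z/p^2),M)\cong \mathrm{Sh}^3(A/\mathbb Z,M)\oplus H^0(A,M).$$
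They show that base change from $\mathbb Z/p^2$ to $\mathbb Z$ is split surjective in all degrees.

Later work on $n=1$ gave models for the non-strict case [BJP, Ga], related the obstruction to the Hopf map $\eta$ [BM], and gave a criterion in terms of linearity tracks [BF]. Chua [Ch] treated the higher Steenrod algebras. For general $n$ there is a standard reformulation of the problem (Lemma 2.1). It gives the folklore sufficient condition that all primes $p\le (n+3)/2$ be invertible.

Dugger and Shipley [DS1] showed that non-quasi-isomorphic DG rings can have equivalent ring spectra, and asked whether this happens over a field. Bayındır [Ba] answered the analogous question for $E_\infty$-algebras. Further examples over $\mathbb Z$ are in [BL]. I know of no earlier associative example over a field.

### New results

In §3 we construct $E_2$-rings $\mathbb S=X_1\to X_2\to\cdots$ with colimit $\mathbb Z$. A *$k$-structure* on $\mathcal C$ is a homotopy class of $E_2$-maps $X_k\to\mathfrak z(\mathcal C)$. There is exactly one $1$-structure. For $k\ge2$ put $O_k(\mathcal C)=[\Sigma^{2k-3}\mathbb S/k,\mathfrak z(\mathcal C)]$, so that there is an exact sequence
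$$0\to (\pi_{2k-2}\,\mathfrak z(\mathcal C))/k\to O_k(\mathcal C)\to {}_k(\pi_{2k-3}\,\mathfrak z(\mathcal C))\to0 .$$

**Theorem A.** Let $\mathcal C$ be an additive $n$-track theory.

1. Each $(k-1)$-structure $\varphi$ has a class $o_k(\varphi)\in O_k(\mathcal C)$ that vanishes if and only if $\varphi$ extends to a $k$-structure. The theory $\mathcal C$ is strictifiable if and only if it has a $\lfloor (n+3)/2\rfloor$-structure.
2. For $n=1$ the only obstruction is $o_2=(\eta\cdot\mathrm{id}_x)_x\in H^0(h\mathcal C,{}_2D)$. If $h\mathcal C$ is $\mathbb Z_{(p)}$-linear and $n\le 4p-4$, the only obstruction is $o_p$, and it involves no choices.
3. For every $k\ge2$ there is an additive $(2k-3)$-track theory with a unique $(k-1)$-structure, whose obstruction generates $O_k\cong\mathbb Z/k$. The bounds $\lfloor (n+3)/2\rfloor$ and $4p-4$ are optimal.

The next theorem replaces the sufficient conditions above by necessary and sufficient ones.

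**Theorem B.** Let $\mathcal A$ be a small additive category and let $n\geq 1$. Every additive $n$-track theory with homotopy category $\mathcal A$ is strictifiable if and only if:

- for $n=1$: $2\,\mathrm{id}_x\in4\,\mathrm{End}(x)$ for every object $x$;
- for $n\ge2$: every prime $p\le(n+3)/2$ is invertible in $\mathcal A$.

Theorem A(3) rests on a realization theorem.

**Theorem C.** For every connective $E_2$-ring $B$ there is a connective $E_1$-ring $R$ with $\mathfrak z(R)\simeq B$ as $E_2$-rings. As a spectrum, $R$ is a product of direct sums of copies of $B$.

**Theorem D.** For every prime $p$ there are two DG algebras over $\mathbb F_p$, with homology in degrees $0,\dots,2p-1$, that are equivalent as ring spectra but are not quasi-isomorphic, even as DG rings.

These examples are large, and no finiteness is claimed for them.

In characteristic $p$ we can also extend the cohomological results of [BP] to all degrees.

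**Theorem E.** Let $A$ be an $\mathbb F_p$-algebra and $M$ a bimodule, and write $H^n=\mathrm{HML}^n(A,M)$. Bökstedt's class acts as an operator $u:H^n\to H^{n-2}$. Put
$$K^n=\ker(u^p:H^n\to H^{n-2p}),\qquad Q^n=H^n/u^pH^{n+2p}.$$

1. There are isomorphisms
$$\mathrm{Sh}^n(A/\mathbb Z,M)\cong\bigoplus_{j\ge0}\big(K^{n-2pj}\oplus Q^{\,n-2p(j+1)-1}\big),$$
under which the comparison map to $H^n$ is the projection onto $K^n$. In particular it is bijective for $n<2p$, and has kernel $H^0(A,M)$ for $n=2p$.
2. Let $m\geq1$. A ring spectrum whose only homotopy groups are $\pi_0=A$ and $\pi_m=M$, with $k$-invariant $\kappa\in H^{m+2}$, comes from a DG ring if and only if $u^p\kappa=0$.
3. For $r\ge2$,
$$\mathrm{Sh}^n(A/(\mathbb Z/p^r),M)\cong\bigoplus_{j\ge0}\mathrm{Sh}^{n-j}(A/\mathbb Z,M)\otimes H^j(K(\mathbb Z,3);\mathbb F_p),$$
and base change to $\mathbb Z$ is the projection onto the summand $j=0$.

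## 2. Standard facts

We identify rings with their Eilenberg–Mac Lane spectra, and DG algebras with algebras over these [Shi]. An unadorned $\otimes$ of spectra is the smash product. Mapping spaces are written $\mathrm{Map}$ and mapping spectra $\mathrm{map}$, with $\mathrm{end}(z)=\mathrm{map}(z,z)$.

**(F1)** For functors $f,g:K\to\mathcal N$,
$$\mathrm{Map}(f,g)\simeq\lim_{a\to b}\mathrm{Map}(fa,gb).$$
The limit is over the twisted arrow category of $K$, which has the weak homotopy type of $K$. If $\mathcal N$ is stable, the same formula holds for mapping spectra [GHN, §5].

**(F2)** The total category of the cocartesian fibration classified by $X:P\to\mathrm{Cat}_\infty$ is $\operatorname{colim}_{i\to l}(P_{l/}\times X_i)$ [GHN, §7].

**(F3)** Let $B$ be a connective $m$-truncated $E_r$-ring, with $m\ge1$ and $2\le r\le\infty$. For a $\pi_0B$-submodule $N\subset\pi_mB$ there is an $E_r$-map $B\to B/N$ inducing the quotient by $N$ on homotopy groups. Indeed, $B$ is a square-zero extension of $\tau_{<m}B$ [HA, §7.4.1], and one pushes forward the classifying derivation.

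For a small additive ∞-category $\mathcal C$, let $\mathrm{Mod}(\mathcal C)$ be the ∞-category of additive functors $\mathcal C^{op}\to\mathrm{Sp}$. It is the universal presentable stable ∞-category receiving an additive functor from $\mathcal C$. Define $\mathfrak z(\mathcal C)=\mathrm{end}(\mathrm{id}_{\mathrm{Mod}(\mathcal C)})$. By the universal property and (F1),
$$\mathfrak z(\mathcal C)\simeq\mathrm{end}\big(\mathcal C\hookrightarrow \mathrm{Mod}(\mathcal C)\big)\simeq\lim_{x\to y}\mathrm{map}(x,y).\tag{1}$$
If $\mathcal C$ is an additive $n$-track theory, it follows that $\pi_i\mathfrak z(\mathcal C)=0$ for $i>n$, and
$$\pi_n\mathfrak z(\mathcal C)=H^0(h\mathcal C,\pi_n\mathrm{Map})\subset\prod_x\pi_n\mathrm{end}(x).\tag{2}$$
For a connective ring spectrum $R$, the category of finitely generated projective modules has centre $\mathfrak z(R)=\mathrm{map}_{R\otimes R^{op}}(R,R)$.

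**Lemma 2.1.** An additive $n$-track theory $\mathcal C$ is strictifiable if and only if there is an $E_2$-map $\mathbb Z\to\mathfrak z(\mathcal C)$.

*Proof.* For any $E_2$-ring $B$, an $E_2$-map $B\to\mathfrak z(\mathcal C)$ is the same as a colimit-preserving action of $\mathrm{Mod}_B$ on $\mathrm{Mod}(\mathcal C)$ [HA, §4.8.5].

An action of $\mathrm{Mod}_{\mathbb Z}$ enriches $\mathcal C$ in $\mathbb Z$-module spectra [GH, §7.4]. This enrichment can be rectified to a DG category [Hau]. Its Hom complexes have homology in degrees $0,\dots,n$. Truncating them to these degrees and adjoining formal finite sums does not change the underlying ∞-category.

Conversely, the derived ∞-category of such a DG category is $\mathbb Z$-linear and is equivalent to $\mathrm{Mod}(\mathcal C)$. ∎

## 3. The obstructions

Let $Y=S^3\langle3\rangle$ be the $3$-connected cover of $S^3$. Its reduced homology is $\mathbb Z/k$ in degree $2k$ for $k\ge2$, and zero otherwise. We use two known results.

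- $\mathbb Z$ is the Thom $E_2$-ring of an $E_2$-map $\Omega^2Y\to\mathrm{Pic}(\mathbb S)$. This is due to Mahowald and Hopkins; see [ACB, §5].
- $E_2$-maps from the Thom spectrum of $f$ to $B$ are the $E_2$-lifts of $f$ along a map $\mathrm{Pic}(\mathbb S)_{\downarrow B}\to\mathrm{Pic}(\mathbb S)$ [ACB, Theorem 3.5]. Hence the Thom construction takes colimits of $E_2$-spaces over $\mathrm{Pic}(\mathbb S)$ to colimits of $E_2$-rings.

The idea of studying structured maps out of a Thom spectrum by delooping its base appears in [CM].

Choose a homology decomposition $*=Y_1\to Y_2\to\cdots$ of $Y$ [Hat, §4.H]. Thus $Y_k$ is the cofibre of a map $\Sigma^2W_k\to Y_{k-1}$, where $W_k=S^{2k-3}\cup_ke^{2k-2}$. The space $Y_k$ has the homology of $Y$ in degrees at most $2k$ and none above. Let $X_k$ be the Thom $E_2$-ring of $\Omega^2Y_k\to\mathrm{Pic}(\mathbb S)$. Then $X_1=\mathbb S$ and $\operatorname{colim}X_k=\mathbb Z$.

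**Proposition 3.1.**

(a) For $k\ge2$ there is a map $\theta_k:\Sigma^{2k-3}\mathbb S/k\to X_{k-1}$ that gives, for every $E_2$-ring $B$, a fibre sequence over the zero map
$$\mathrm{Map}_{E_2}(X_k,B)\to\mathrm{Map}_{E_2}(X_{k-1},B)\xrightarrow{\theta_k^*}\mathrm{Map}(\Sigma^{2k-3}\mathbb S/k,B).$$

(b) We have $\pi_0X_k=\mathbb Z$, $\pi_iX_k=0$ for $0<i<2k-1$, and $\pi_{2k-1}X_k\cong\mathbb Z/(k+1)$.

(c) The restriction of $\theta_k$ to the bottom cell generates $\pi_{2k-3}X_{k-1}\cong\mathbb Z/k$.

*Proof.* (a) The functor $\Omega^2$ is an equivalence from $2$-connected pointed spaces to connected $E_2$-spaces. Connected $E_2$-spaces are closed under pushouts among all $E_2$-spaces. So $\Omega^2Y_k$ is the pushout of
$$*\leftarrow\Omega^2\Sigma^2W_k\to\Omega^2Y_{k-1}.$$
Consequently $X_k$ is the pushout of the $E_2$-rings
$$\mathbb S\leftarrow\Sigma^\infty_+\Omega^2\Sigma^2W_k\to X_{k-1}.$$
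Since $W_k$ is connected, $\Omega^2\Sigma^2W_k$ is the free $E_2$-space on the pointed space $W_k$. The middle ring is therefore free on $\Sigma^\infty W_k=\Sigma^{2k-3}\mathbb S/k$, and its augmentation is zero on this spectrum. This proves (a).

(b) The first nonzero homology group of the pair $(Y,Y_k)$ is $\mathbb Z/(k+1)$, in degree $2k+2$. Both spaces are $3$-connected. Apply the relative Hurewicz theorem before and after looping twice. This shows that the first nonzero homology group of $(\Omega^2Y,\Omega^2Y_k)$ is $\mathbb Z/(k+1)$, in degree $2k$. By the Thom isomorphism and the stable Hurewicz theorem, this is also the first nonzero homotopy group of the cofibre of $X_k\to\mathbb Z$.

(c) Let $N$ be the subgroup generated by the bottom cell, and put $B=(\tau_{\le2k-3}X_{k-1})/N$. A map $\Sigma^{2k-3}\mathbb S/k\to B$ is determined on the bottom cell, so $\theta_k$ becomes null in $B$. By (a), the map $X_{k-1}\to B$ factors through $X_k$. This map is surjective on $\pi_{2k-3}$, while $\pi_{2k-3}X_k=0$. Hence $\pi_{2k-3}B=0$. ∎

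**Proof of Theorem A(1) and (2).** Put $o_k(\varphi)=\varphi\theta_k$. Proposition 3.1(a) gives the extension criterion.

If $k>(n+3)/2$, then $2k-3>n$, so $\mathrm{Map}(\Sigma^{2k-3}\mathbb S/k,\mathfrak z(\mathcal C))$ is contractible. Therefore
$$\mathrm{Map}_{E_2}(\mathbb Z,\mathfrak z(\mathcal C))\simeq\mathrm{Map}_{E_2}(X_{\lfloor(n+3)/2\rfloor},\mathfrak z(\mathcal C)).$$
Lemma 2.1 now gives part (1).

For $n=1$, equation (2) identifies $O_2$ with $H^0(h\mathcal C,{}_2D)$. Proposition 3.1(c) identifies $o_2$ with the image of $\eta$.

If $h\mathcal C$ is $\mathbb Z_{(p)}$-linear, then $\mathfrak z(\mathcal C)$ is $p$-local by equation (1). The base of the fibre sequence in Proposition 3.1(a) is then contractible whenever $p\nmid k$. For $n\le4p-4$ only the values $k\le2p-1$ matter. So there is a unique $(p-1)$-structure, and its class $o_p$ is the only obstruction. ∎

## 4. Every connective $E_2$-ring is a centre

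The centre of a single $B$-linear category is usually much larger than $B$. We first show that only $B$ survives when one demands naturality in all $B$-linear functors between certain free categories. We then glue this diagram into one category. The gluing follows an idea of Gerstenhaber and Schack [GS] for diagrams of algebras.

### Step 1. The diagram

Let $\mathcal F$ be the monoidal ∞-category of finitely generated free $B$-modules. The endomorphism $E_2$-ring of its unit is $B$. An additive ∞-category is *$B$-linear* if it carries an action of $\mathcal F$ that is additive in each variable.

For an object $z$ of a stable $B$-linear ∞-category, the action gives a map $B\to\mathrm{end}(z)$. This map is natural for exact $\mathcal F$-equivariant functors. Call $z$ *scalar* if it is an equivalence.

The forgetful functor from small $B$-linear ∞-categories to $\mathrm{Cat}_\infty$ has a left adjoint $F$. For the ordered set $[s]$, the category $F[s]$ consists of finite sums of objects $e_0,\dots,e_s$. For $a\le b$, the spectrum $\mathrm{map}(e_a,e_b)$ is free of rank one over $B$ on the arrow $a\to b$. For $a>b$ it is zero.

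Let $I$ be the full subcategory of $B$-linear ∞-categories on the objects $F[s]$, $s\geq0$. Let $U:I\to\mathrm{Cat}_\infty$ be the forgetful functor. For $\mathcal D\in I$, let $V\mathcal D\subset\mathrm{Mod}(\mathcal D)$ be the stable subcategory generated by $\mathcal D$. It is $B$-linear, and exact functors from $V\mathcal D$ to a stable category are the same as additive functors from $\mathcal D$.

Let $\iota:\Delta\to\mathrm{Cat}_\infty$ be the inclusion. Then $U$ is the left Kan extension of $\iota$ along $F:\Delta\to I$. Indeed, by adjunction and the density of $\Delta$ in $\mathrm{Cat}_\infty$ [JT],
$$\operatorname*{colim}_{F[s]\to\mathcal D}[s]\simeq\operatorname*{colim}_{[s]\to U\mathcal D}[s]\simeq U\mathcal D.\tag{3}$$

Every small ∞-category is a localization of a poset [Ker, §6.3.7]. Choose such a localization $q:P\to I$. Precomposition with $q$ is fully faithful on functor categories.

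### Step 2. The centre of the diagram

Let $X:J\to\mathrm{Cat}_\infty$ be a diagram. Let $W$ be a $J$-diagram of stable $B$-linear ∞-categories and exact equivariant functors. Put
$$\mathrm{Nat}_J(X,W)=\lim_{i\to l}\mathrm{Fun}(X_i,W_l).$$
This category is stable and $B$-linear. By (F1), maps $K\to \mathrm{Nat}_J(X,W)$ are the same as natural transformations $X\to\mathrm{Fun}(K,W)$.

**Lemma 4.1.** The identity is a scalar object of $\mathrm{Nat}_P(Vq,Vq)$.

*Proof.* Restriction gives exact equivariant functors
$$\mathrm{Nat}_P(Vq,Vq)\leftarrow\mathrm{Nat}_I(V,V)\to\mathrm{Nat}_I(U,V)\to\mathrm{Nat}_\Delta(\iota,VF).$$
The first is an equivalence because $q$ is a localization. The last is an equivalence by (3). The middle functor induces an equivalence on the endomorphism spectrum of the identity: in each term of the defining limit, restriction of exact functors from $V\mathcal D$ to $\mathcal D$ is fully faithful.

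It remains to show that the unit $\epsilon\in\mathrm{Nat}_\Delta(\iota,VF)$ is scalar. By (F1),
$$\mathrm{end}(\epsilon)\simeq\lim_{f:[s]\to[t]}\ \lim_{a\le b\text{ in }[s]}\mathrm{map}(e_{f(a)},e_{f(b)}).$$
The action map from $B$ to each term is an equivalence. The indexing categories are the twisted arrow categories of $\Delta$ and of $[s]$, which are weakly contractible. Hence $B\to\mathrm{end}(\epsilon)$ is an equivalence. ∎

### Step 3. Gluing

Let $\mathcal E\to P$ be the cocartesian fibration classified by $Vq$. Write $\mathcal E_i$ for its fibres and $t_{il}:\mathcal E_i\to\mathcal E_l$ for its transition functors.

Let $\mathcal M\subset\mathrm{Fun}(\mathcal E^{op},\mathrm{Sp})$ consist of the presheaves that are exact on every fibre. It is an accessible localization and is closed under colimits. So evaluation at $x\in\mathcal E$ is corepresented by a compact object $jx$.

The functor $j:\mathcal E\to\mathcal M$ is the stable Yoneda functor followed by the localization. It is therefore the universal fibrewise exact functor to a presentable stable ∞-category. In particular,
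$$\mathrm{end}(\mathrm{id}_{\mathcal M})\simeq\mathrm{end}(j).\tag{4}$$

The category $\mathcal F$ acts on $\mathcal E$ by fibrewise exact functors over $P$. By the universal property it acts on $\mathcal M$ by colimit-preserving functors, and $j$ is equivariant. The action is additive in the $\mathcal F$-variable, since this holds on the generators $jx$. We obtain an $E_2$-map
$$B\to\mathrm{end}(\mathrm{id}_{\mathcal M}).\tag{5}$$

**Lemma 4.2.** Let $x\in\mathcal E_i$ and $y\in\mathcal E_l$. If $i\le l$, then $j$ induces an equivalence $\mathrm{Map}_{\mathcal E}(x,y)\simeq\mathrm{Map}(jx,jy)$, and
$$\mathrm{map}(jx,jy)\simeq\mathrm{map}_{\mathcal E_l}(t_{il}x,y).$$
Otherwise $\mathrm{map}(jx,jy)=0$.

*Proof.* Let $\mathcal E_{\le l}$ be the preimage of $\{i:i\le l\}$. On a stable ∞-category, $\Omega^\infty$ identifies exact presheaves of spectra with left exact presheaves of spaces [HA, 1.4.2.23]. By (F2), it also identifies fibrewise exact presheaves of spectra on $\mathcal E_{\le l}$ with fibrewise left exact presheaves of spaces.

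For $i\le l$, the presheaf $\mathrm{Map}_{\mathcal E}(-,y)$ restricts on $\mathcal E_i$ to $\mathrm{Map}_{\mathcal E_l}(t_{il}-,y)$, which is left exact. So on $\mathcal E_{\le l}$ it lifts to a fibrewise exact presheaf $h_y$, with $h_y(x)=\mathrm{map}_{\mathcal E_l}(t_{il}x,y)$.

No object outside $\mathcal E_{\le l}$ maps to an object inside it. Hence the left Kan extension $\bar h_y$ of $h_y$ to $\mathcal E^{op}$ is extension by zero, and lies in $\mathcal M$. For $X\in\mathcal M$, the Yoneda lemma gives
$$\mathrm{Map}(\bar h_y,X)\simeq\mathrm{Map}(h_y,X|_{\mathcal E_{\le l}})\simeq\Omega^\infty X(y).$$
Thus $\bar h_y\simeq jy$. Evaluating at $x$ proves the lemma. ∎

**Lemma 4.3.** The map (5) is an equivalence.

*Proof.* Straightening identifies $\mathrm{Nat}_P(Vq,Vq)$ with the category of functors $\mathcal E\to\mathcal E$ over $P$ that preserve cocartesian arrows. Since $P$ is a poset, this is a full subcategory of $\mathrm{Fun}(\mathcal E,\mathcal E)$. Composition with $j$ gives an exact equivariant functor
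$$\mathrm{Nat}_P(Vq,Vq)\to\mathrm{Fun}(\mathcal E,\mathcal M).$$

This functor is fully faithful. To see this, let $f,g$ be functors over $P$ and let $a\to b$ be an arrow of $\mathcal E$. Then $fa$ and $gb$ lie over elements $i\le l$. Lemma 4.2 gives $\mathrm{Map}(fa,gb)\simeq\mathrm{Map}(jfa,jgb)$, and (F1) applies.

The functor sends the identity to $j$. So $j$ is scalar by Lemma 4.1, and (4) finishes the proof. ∎

### Step 4. Passing to a ring

Let $\mathcal C\subset\mathcal M$ consist of the finite sums of objects $jx$, with $i\in P$ and $x\in U(qi)\subset\mathcal E_i$. These objects are compact and generate $\mathcal M$. By Lemma 4.2, their mapping spectra are finite sums of copies of $B$, and so are connective. Hence $\mathcal M\simeq\mathrm{Mod}(\mathcal C)$, and $\mathfrak z(\mathcal C)\simeq B$.

Let $G=\bigoplus_c c$, where $c$ runs through representatives of the objects of $\mathcal C$. Put
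$$R=\mathrm{end}(G)\simeq\prod_c\bigoplus_{c'}\mathrm{map}(c,c').$$
This is a product of sums of copies of $B$.

Let $\mathcal P\subset\mathcal M$ consist of the summands of finite sums of copies of $G$. It is the category of finitely generated projective $R$-modules. It contains $\mathcal C$ and is preserved by $\mathcal F$, so we get an $E_2$-map $B\to\mathfrak z(\mathcal P)=\mathfrak z(R)$. Consider the maps of spectra under $B$
$$\mathfrak z(\mathcal P)\to\mathrm{end}(\mathcal P\hookrightarrow\mathcal M)\to\mathrm{end}(\mathcal C\hookrightarrow\mathcal M)\simeq B.$$

The first is an equivalence by (1) and (F1), because mapping spectra in $\mathcal M$ between objects of $\mathcal P$ are connective. Every connective $\mathcal C$-module $X$ is the colimit of the canonical diagram $\mathcal C_{/X}\to\mathcal M$. So the inclusion of $\mathcal P$ is left Kan extended from $\mathcal C$, and the second map is an equivalence too. Therefore $B\simeq\mathfrak z(R)$, which proves Theorem C. ∎

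**Proof of Theorem A(3).** Apply Theorem C to $B=\tau_{\le2k-3}X_{k-1}$. Its nonzero homotopy groups are $\pi_0=\mathbb Z$ and $\pi_{2k-3}=\mathbb Z/k$. The finitely generated projective $R$-modules form an additive $(2k-3)$-track theory with centre $B$.

The truncation map $X_{k-1}\to B$ is a $(k-1)$-structure. For $2\le j\le k-1$ we have $\pi_{2j-2}B=0$. We also have $(\pi_{2j-1}B)/j=0$; when $j=k-1$ this holds because $k-1$ and $k$ are coprime. Thus $[\Sigma^{2j-2}\mathbb S/j,B]=0$. By Proposition 3.1(a) and induction on $j$, the $(k-1)$-structure is unique. Its obstruction generates $O_k=\mathbb Z/k$ by Proposition 3.1(c).

Taking $k=\lfloor(n+3)/2\rfloor$ shows that the first bound is optimal. For the second, apply the same argument to $B_{(p)}$ with $k=2p$. This gives a $p$-local $(4p-3)$-track theory that has $o_p=0$ and is not strictifiable. ∎

## 5. Proof of Theorem B

### Sufficiency

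Let $h\mathcal C=\mathcal A$. If all primes $p\le(n+3)/2$ are invertible in $\mathcal A$, they are invertible on $\mathfrak z(\mathcal C)$ by (1). All the obstruction groups then vanish.

Now let $n=1$. Put $E=\mathrm{end}(x)$ and suppose $2=4a$ in $\pi_0E$. By Theorem A(2), it suffices to show that $\eta=0$ in $\pi_1E$.

The element $e=1-2a$ satisfies $2e=0$ and $e^2=e$. Consider the cofibre sequence
$$E\xrightarrow{2}E\xrightarrow{i}E\otimes\mathbb S/2\xrightarrow{\partial}\Sigma E,$$
and recall that $2\cdot\mathrm{id}_{\mathbb S/2}=i\eta\partial$. Choose $z\in\pi_1(E\otimes\mathbb S/2)$ with $\partial z=e$. Then $0=2(ez)=i(\eta e)$, so $\eta e=2v$ for some $v\in\pi_1E$. Multiplying by $e$ gives $\eta e=2ev=0$. Hence $\eta=\eta e+2\eta a=0$.

### Necessity

Let $G$ be an additive functor from $\mathbb Z/m$-modules to the homotopy category $h\mathrm{Sp}$, with connective values. Fix $x\in\mathcal A$ and put $\Phi(y)=G(\mathrm{Hom}(x,y)/m)$. Let $\mathrm{Sp}^{(n)}$ be obtained from $\mathrm{Sp}$ by $n$-truncating all mapping spaces. The pullback along $\Phi$,
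$$\mathcal C=\mathcal A\times_{h\mathrm{Sp}}\mathrm{Sp}^{(n)},$$
is an additive $n$-track theory with homotopy category $\mathcal A$.

The ring spectrum $\mathrm{end}_{\mathcal C}(x)$ maps to $\tau_{[0,n]}\mathrm{end}(\Phi x)$, which acts on $\tau_{\le n}\Phi x$. So if $\mathcal C$ is strictifiable, then $\tau_{\le n}\Phi x$ is a $\mathbb Z$-module. In that case all $k$-invariants of all its summands vanish. We contradict this in each case where the condition of the theorem fails.

Every $\mathbb Z/m$-module is a direct sum of cyclic modules, by Prüfer's theorem. Maps between such sums are column-finite matrices. It therefore suffices to define $G$ additively on the full subcategory of indecomposable cyclic modules, and to extend it by coproducts.

*Case 1: $p$ is odd, $n\ge2p-3$, and $\mathrm{End}(x)/p\ne0$.* Take $m=p$ and $G(\mathbb Z/p)=\mathbb S/p$. This is allowed because $p\cdot\mathrm{id}_{\mathbb S/p}=0$. Then $\tau_{\le n}(\mathbb S/p)$ is a summand of $\tau_{\le n}\Phi x$. It has a nonzero $k$-invariant, because $\alpha_1\in\pi_{2p-3}\mathbb S$ acts nontrivially on its bottom class.

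*Case 2: $n\ge2$ and $\mathrm{End}(x)/2\ne0$.* Take $m=2$ and $G(\mathbb Z/2)=ku/2$. We have $2\cdot\mathrm{id}_{ku/2}=0$ because $\eta$ is zero in $\pi_*ku$. The first $k$-invariant of $ku/2$ is the Milnor operation $Q_1\ne0$. It connects $\pi_0$ and $\pi_2$, so it survives in $\tau_{\le n}(ku/2)$.

*Case 3: $n=1$ and $2\,\mathrm{id}_x\notin4\,\mathrm{End}(x)$.* Take $m=4$. Then $\mathrm{End}(x)/4$ has a summand $\mathbb Z/4$. Let $J$ be the fibre of the nonzero map
$$\mathbb Z/4\to\mathbb F_2\xrightarrow{Sq^2}\Sigma^2\mathbb F_2,$$
and let $r$ be the composite $J\to\mathbb Z/4\to\mathbb F_2$.

The $k$-invariant of $J$ vanishes on $\mathbb Z/2\subset\mathbb Z/4$. So the fibre of $r$ is $\mathbb F_2\oplus\Sigma\mathbb F_2$, whose identity map is killed by $2$. Hence $2\cdot\mathrm{id}_J=sr$ for some $s:\mathbb F_2\to J$. On $\pi_0$ the map $s$ is the inclusion $\mathbb Z/2\to\mathbb Z/4$, so $rs=0$. Also $2r=0$, $2s=0$ and $4\cdot\mathrm{id}_J=0$.

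These are all the relations among the inclusion and the projection in the full subcategory $\{\mathbb Z/2,\mathbb Z/4\}$. We may therefore set $G(\mathbb Z/2)=\mathbb F_2$ and $G(\mathbb Z/4)=J$. Then $J$ is a summand of $\tau_{\le1}\Phi x$ with nonzero $k$-invariant. ∎

## 6. Proof of Theorem D

We use the $E_\infty$-ring of Bayındır's example [Ba, §5.1]. We show that its two $\mathbb F_p$-structures remain inequivalent as $E_2$-rings under $\mathbb Z$, and then apply Theorem C.

Write $\mathbb F=\mathbb F_p$, and regard $\mathbb F\otimes\mathbb F$ as an $\mathbb F$-algebra by the left unit. Let $\chi$ be the conjugation of the dual Steenrod algebra $\pi_*(\mathbb F\otimes\mathbb F)$. Put
$$(t,w,y)=\begin{cases}(\tau_0,\ \xi_1,\ \chi\tau_1),&p\text{ odd},\\(\xi_1,\ \xi_1^2,\ \chi\xi_2),&p=2.\end{cases}$$
We use the following known facts.

- The class $t$ spans degree $1$. The classes $y$ and $tw$ form a basis in degree $2p-1$, and $y+\chi y=tw$. The class $w$ comes from $\pi_*(\mathbb F\otimes\mathbb Z)$.
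- Let $Q$ be the Dyer–Lashof operation from degree $1$ to degree $2p-1$. Then $y=\pm Qt$, and for odd $p$ also $w=\pm\beta Qt$ [BMMS, III.2.2–2.3]. On classes of degree one, these operations are natural for maps of $E_2$-$\mathbb F$-algebras [CLM, III].
- $\mathbb F\otimes\mathbb F$ is the free $E_2$-$\mathbb F$-algebra on $t$. This is a form of the Hopkins–Mahowald theorem [KN, §1].

Let $B=\tau_{\le2p-1}(\mathbb F\otimes\mathbb F)/(y)$, an $E_\infty$-ring by (F3). Let $\lambda,\rho:\mathbb F\to B$ be the left and right units.

**Lemma 6.1.** No $E_2$-automorphism $\theta$ of $B$ satisfies $\theta\rho|_{\mathbb Z}\simeq\lambda|_{\mathbb Z}$.

*Proof.* For $E_2$-maps $\varphi,\psi:\mathbb F\to B$, let $g(\varphi,\psi):\mathbb F\otimes\mathbb F\to B$ be their product.

For any $\psi$, the map $g(\lambda,\psi)$ is a map of $E_2$-$\mathbb F$-algebras to $(B,\lambda)$. It sends $t$ to $at$ for some $a\in\mathbb F_p$. The operations are $\mathbb F_p$-linear on $\pi_1(B,\lambda)$, and $Qt=0$ there. Therefore
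$$g(\lambda,\psi)(y)=0,\qquad g(\lambda,\psi)(w)=aw.\tag{6}$$

Suppose that $\theta$ exists, and take $\psi=\theta\rho$. Since $w$ comes from $\mathbb F\otimes\mathbb Z$, we have $g(\lambda,\psi)(w)=g(\lambda,\lambda)(w)$. This is zero, because $g(\lambda,\lambda)$ factors through $\mathbb F$. So $a=0$. Freeness gives $g(\lambda,\psi)\simeq g(\lambda,\lambda)$, and hence $\theta\rho\simeq\lambda$.

Now (6), applied to $\theta\lambda$, gives
$$\theta_*\big(g(\rho,\lambda)(y)\big)=g(\lambda,\theta\lambda)(y)=0.$$
But $g(\rho,\lambda)(y)=g(\lambda,\rho)(\chi y)=tw$, which is nonzero in $\pi_*B$. This contradicts the injectivity of $\theta_*$. ∎

By Theorem C, choose a connective $(2p-1)$-truncated ring spectrum $R$ with $\mathfrak z(R)\simeq B$. The maps $\lambda$ and $\rho$ give two $\mathbb F_p$-linear structures on $\mathrm{Mod}_R$. Taking endomorphisms of the free module gives two $\mathbb F_p$-algebras $R_\lambda$ and $R_\rho$, both with underlying ring spectrum $R$.

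An equivalence $R_\rho\simeq R_\lambda$ of $\mathbb Z$-algebras would induce an $E_2$-automorphism of $\mathfrak z(R)$ carrying $\rho|_{\mathbb Z}$ to $\lambda|_{\mathbb Z}$. Lemma 6.1 excludes this. ∎

The same argument shows that the derived ∞-categories of $R_\lambda$ and $R_\rho$ are not $\mathbb Z$-linearly equivalent.

## 7. Proof of Theorem E

Again write $\mathbb F=\mathbb F_p$. For $\Bbbk\in\{\mathbb S,\mathbb Z,\mathbb Z/p^r\}$ put
$$\Lambda_\Bbbk=\mathbb F\otimes_\Bbbk\mathbb F,\qquad T_\Bbbk=\mathbb F\otimes_{\Lambda_\Bbbk}\mathbb F,\qquad N_\Bbbk=\mathrm{map}_{A\otimes_\Bbbk A^{op}}(A,M),$$
with all tensor products derived. Then $\pi_{-n}N_{\mathbb S}=\mathrm{HML}^n(A,M)$ [PW, Sch]. For discrete $\Bbbk$ we have $\pi_{-n}N_\Bbbk=\mathrm{Sh}^n(A/\Bbbk,M)$.

**Lemma 7.1.** The spectrum $N_{\mathbb S}$ is a $T_{\mathbb S}$-module, and $N_\Bbbk\simeq\mathrm{map}_{T_{\mathbb S}}(T_\Bbbk,N_{\mathbb S})$ naturally in $\Bbbk$.

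*Proof.* Put $A^e=A\otimes_{\mathbb F}A^{op}$, so that $A^e\simeq\mathbb F\otimes_{\Lambda_\Bbbk}(A\otimes_\Bbbk A^{op})$. Both $A$ and $M$ are $A^e$-modules. Extension of scalars gives
$$N_\Bbbk\simeq\mathrm{map}_{A^e}(L_\Bbbk,M),\qquad L_\Bbbk=\mathbb F\otimes_{\Lambda_\Bbbk}A\simeq T_\Bbbk\otimes_{\mathbb F}A.$$
Here $L_\Bbbk$ is a module over $T_\Bbbk\otimes_{\Lambda_{\mathbb S}}(A\otimes A^{op})$. Using the left unit of $T_\Bbbk$, it is thus a $T_\Bbbk$-module in $A^e$-modules. As such, $L_\Bbbk\simeq T_\Bbbk\otimes_{T_{\mathbb S}}L_{\mathbb S}$. The tensor–hom adjunction gives the claim. ∎

**Part (1).** Write $T=T_{\mathbb S}$. Bökstedt's theorem gives $\pi_*T=\mathbb F[u]$ with $|u|=2$. The ring $\pi_*T_{\mathbb Z}$ is the divided power algebra on the image of $u$ [NS, §IV.4]. Write $\gamma_i$ for its $i$-th divided power.

We have $u^p\gamma_{pj}=0$. For $0\le i<p$, the element $u^i\gamma_{pj}$ is a unit multiple of $\gamma_{pj+i}$. So the classes $\gamma_{pj}$ extend to an equivalence of $T$-modules
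$$\bigoplus_{j\ge0}\Sigma^{2pj}\,T/u^p\xrightarrow{\ \simeq\ }T_{\mathbb Z}.$$
Under it, the unit $T\to T_{\mathbb Z}$ is the quotient map to the summand $j=0$. Lemma 7.1 gives
$$N_{\mathbb Z}\simeq\prod_{j\ge0}\Sigma^{-2pj}\Psi,\qquad\Psi=\mathrm{fib}\big(u^p:N_{\mathbb S}\to\Sigma^{-2p}N_{\mathbb S}\big).$$
The comparison map is the projection to the factor $j=0$, followed by $\Psi\to N_{\mathbb S}$. The fibre sequence gives exact sequences of $\mathbb F_p$-vector spaces
$$0\to Q^{\,n-2p-1}\to\pi_{-n}\Psi\to K^n\to0 .$$
Choosing splittings proves (1). Only finitely many $j$ contribute in each degree, since $H^n=0$ for $n<0$.

**Part (2).** Postnikov extensions of $A$ by $M$ in degree $m$, in the category of $\Bbbk$-algebras, are classified by $\pi_{-m-2}N_\Bbbk$. Forgetting from $\mathbb Z$ to $\mathbb S$ induces the comparison map [DS1, DS2]. The discrete ring $A$ has a unique $\mathbb Z$-algebra structure. So the ring spectrum is a $\mathbb Z$-algebra exactly when $\kappa$ lies in the image of the comparison map. By (1), this image is the kernel of $u^p$.

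**Part (3).** Let $\Bbbk=\mathbb Z/p^r$. We work in simplicial commutative $\mathbb F$-algebras augmented over $\mathbb F$. Let $S_d$ be the free such algebra on a generator of degree $d$. Suspension in this category is $\Lambda\mapsto\mathbb F\otimes_\Lambda\mathbb F$. It preserves coproducts and sends $S_d$ to $S_{d+1}$.

We have $\mathbb F\otimes_{\mathbb Z}\Bbbk\simeq S_1$ and $\Lambda_\Bbbk\simeq\Lambda_{\mathbb Z}\otimes_{S_1}\mathbb F$. For $r\ge2$ the map
$$\mathrm{Tor}_1^{\mathbb Z}(\mathbb F,\mathbb Z/p^r)\to\mathrm{Tor}_1^{\mathbb Z}(\mathbb F,\mathbb F)$$
is zero. By freeness, $S_1\to\Lambda_{\mathbb Z}$ therefore factors through $\mathbb F$. Hence $\Lambda_\Bbbk\simeq\Lambda_{\mathbb Z}\otimes_{\mathbb F}S_2$ under $\Lambda_{\mathbb Z}$. Suspending gives an equivalence of $T_{\mathbb Z}$-algebras
$$T_\Bbbk\simeq T_{\mathbb Z}\otimes_{\mathbb F}S_3 .$$

By the Dold–Thom theorem, $\pi_*S_3=H_*(K(\mathbb Z,3);\mathbb F_p)$. So $T_\Bbbk$ is a free $T_{\mathbb Z}$-module on a basis of this homology, with the unit as the basis element of degree zero. Lemma 7.1 now gives (3). ∎
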